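# A short proof of the Girão–Hunter theorem on polynomial degree-boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girão and Hunter proved that, for fixed $k$ and large $s$, every $K_{s,s}$-free graph of average degree at least $s^{5000k^4}$ has an induced $C_4$-free subgraph of average degree at least $k$. We give a short, self-contained proof with exponent $8k^2$. It consists of a counting argument, one random colouring, and an extremal argument about vectors. It also gives their theorem on induced subdivisions and a strengthening due to Hunter, Milojević, Sudakov and Tomon.

## 1. Introduction

Throughout, "$K_{s,s}$-free" and "$C_4$-free" refer to subgraphs that need not be induced.

### Known results

Kühn and Osthus [14] showed that $K_{s,s}$-free graphs of large average degree contain an induced subdivision of any fixed graph. By results of Kwan, Letzter, Sudakov and Tran [15] and McCarty [17], they also contain an induced $C_4$-free subgraph of average degree at least $k$. Du, Girão, Hunter, McCarty and Scott [4] showed that average degree $k^{O(s^3)}$ suffices for the latter.

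The main theorem of Girão and Hunter [8] is that $s^{5000k^4}$ suffices when $s$ is large in terms of $k$. They also showed that $s^{500h^2}$ forces an induced proper balanced subdivision of $K_h$, meaning one in which all edges become paths of one common length at least 2. Bourneuf, Bucić, Cook and Davies [1] independently proved a polynomial bound for induced subdivisions. For later bounds on induced subdivisions, see [11] and the result of Nguyen quoted in [2]. For fixed $s$ and growing $h$, see [10].

Hunter, Milojević, Sudakov and Tomon [11] improved the exponent $5000k^4$ to the optimal order $O(k^2)$, starting from a structural proposition of [8]. In [12] they proved a version for $(c,\tau)$-sparse graphs with a bound linear in $\tau$. Following [6], a graph is *$(c,\tau)$-sparse* if, whenever $|P|,|Q|\ge\tau$, at most $(1-c)|P||Q|$ pairs in $P\times Q$ are adjacent. See [5, 13] for overviews of the area.

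### What is new

The contribution is one short proof of the following three statements.

**Theorem A.** *Let $k\ge2$ and let $s$ be sufficiently large in terms of $k$. Every $K_{s,s}$-free graph of average degree at least $s^{8k^2}$ has an induced bipartite $C_4$-free subgraph of average degree at least $k$.*

**Theorem B.** *For every $h\ge2$ there is $C_h$ such that, for all $s$, every $K_{s,s}$-free graph of average degree at least $C_hs^{h(h+5)/2}$ contains an induced proper balanced subdivision of $K_h$.*

**Theorem C.** *For every $k\ge2$ there is $C_k$ such that, for all $0<c\le1$ and $\tau\ge1$, every $(c,\tau)$-sparse graph of average degree at least $C_kc^{-8k^2}\tau$ has an induced bipartite $C_4$-free subgraph of average degree at least $k$.*

Theorems A and B contain the two theorems of [8] quoted above, with smaller exponents. Theorem C contains the theorem of [12]. The third result of [8], on graphs with no induced $K_{s,t}$, is not treated here.

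The proofs of Theorems A and C quote no result from the literature. Theorem B also uses, as [8] does, the known theorem on non-induced balanced subdivisions.

For comparison, the proof in [8], on which [11] builds, first establishes a dichotomy between almost-regular and very unbalanced graphs, and then treats the two cases separately. It uses dependent random choice, a shattering lemma and the hypergraph Ramsey theorem. It ends by invoking the main theorem of [4], which is the same statement for bounded $s$. The proof below has no regularisation, case distinction or shattering. It uses neither Ramsey's theorem nor concentration inequalities, and it does not assume the bounded-$s$ case.

### Credit for ideas

Excluding one fixed $C_4$-free graph, and using property $(*)$ below to embed it, are ideas from [8]. Statements like Steps 1 and 2 of Lemma 3 appear in [1, 8, 11]. The sampling in Lemma 4 develops the method of [15] and Glock [9] for triangle-free graphs, and related sampling appears in [8]. Lemma 5 is an elementary substitute for Füredi's theorem [7], which was applied to such problems in [3, 17].

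## 2. The general statement

Write $N[v]=N(v)\cup\{v\}$. A tuple of vertices is *independent* if its entries are distinct and pairwise non-adjacent.

Fix reals $t,\lambda\ge1$. A vertex $v$ *dominates* a vertex set $W$ if $|W|\ge t$ and $|W\setminus N[v]|<|W|/\lambda$. We consider the following property, which passes to induced subgraphs:

$$\text{every vertex set is dominated by at most } t \text{ vertices.}\tag{$*$}$$

Every $K_{s,s}$-free graph satisfies $(*)$ with $t=4s$ and $\lambda=2s$. Indeed, $s$ vertices dominating $W$ would have at least $|W|-s\big(1+\frac{|W|}{2s}\big)\ge s$ common neighbours.

**Theorem 1.** *Let $H$ be a bipartite graph with parts of sizes $a,b\ge1$, and let $k\ge2$ and $M\ge1$ be integers. There is $C=C(H,k,M)$ such that the following holds. Suppose that $G$ satisfies $(*)$, has no induced copy of $H$, and has average degree at least $Cd_0$, where*
$$d_0=t\lambda^{3a+b-1}.$$
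*Then $G$ has disjoint non-empty independent sets $X,Y$ such that $G[X\cup Y]$ is $C_4$-free, every vertex of $X$ has exactly $k$ neighbours in $Y$, and $|X|\ge M|Y|$.*

In Sections 3 and 4, $H$ is fixed, and $G$ satisfies $(*)$ and has no induced copy of $H$. Constants may depend on $H$, but never on $G$, $t$ or $\lambda$.

## 3. Counting good tuples

**Lemma 2.** *If $W_1,\dots,W_r$ are vertex sets of size at least $2rt\lambda^r$, then at least a $2^{-r}\lambda^{-\binom r2}$ fraction of the tuples in $W_1\times\dots\times W_r$ are independent.*

*Proof.* For $i=1,\dots,r$, choose $w_i$ in the current set $W_i$ so that it dominates none of the current sets $W_j$ with $j>i$. Then delete $N[w_i]$ from those sets. At step $i$, each remaining set retains at least a $\lambda^{-(i-1)}$ fraction of its original elements, so it has size at least $2rt$. By $(*)$, at least half of the current $W_i$ is available for $w_i$. Multiplying the numbers of choices gives the bound. ∎

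For $U\subseteq V(G)$ and $y\in U^\ell$, let $Z(U,y)$ consist of

- the vertices of $U$ adjacent to at least one $y_i$, and
- the vertices of $G$ adjacent to at least $a$ of the $y_i$.

Call $y$ *$\varepsilon$-good for $U$* if $y$ is independent and $|Z(U,y)|\le\varepsilon|U|$.

**Lemma 3.** *For all $\ell\ge a$ and $0<\varepsilon<1$ there is $C$ such that, if $|U|\ge Cd_0$, at least half of the tuples in $U^\ell$ are $\varepsilon$-good for $U$.*

*Proof.* Put $n=|U|$, $m=2bt\lambda^{a+b}$ and $\delta=\varepsilon/(10\ell^2)$. Implied constants depend only on $H,\ell,\varepsilon$. Note that $1\le t\le m=O(n/C)$. Call a tuple *rich* if its entries have at least $m$ common neighbours in $G$. Let $R_j$ be the number of rich independent tuples in $U^j$.

**Step 1: $R_j\le a4^at\,R_{j-1}$ for all $j\ge a$.** Let $y\in U^j$ be rich and independent. We claim that some $y_i$ with $i\in[a]$ dominates a set of the form
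$$\bigcap_{u\in P}N(y_u)\setminus\bigcup_{u\in Q}N[y_u],\qquad P,Q\subseteq[a]\setminus\{i\},$$
where an empty intersection means $V(G)$.

Suppose not, and identify the first part of $H$ with $[a]$. For each vertex $w$ of the second part, start with the set $\bigcap_{u\in N_H(w)}N(y_u)$, which has size at least $m$. Delete the sets $N[y_i]$, $i\in[a]\setminus N_H(w)$, one at a time. Each deletion keeps at least a $1/\lambda$ fraction, so the final set $W_w$ has size at least $2bt\lambda^b$. Lemma 2 gives an independent tuple with one entry from each $W_w$. Together with $y_1,\dots,y_a$, it induces $H$. This contradiction proves the claim.

Removing the entry $y_i$ leaves a rich independent tuple in $U^{j-1}$. Given that tuple, there are at most $a4^a$ choices for $i,P,Q$, and then at most $t$ choices for $y_i$ by $(*)$. This proves Step 1. In particular,
$$R_a=O(tn^{a-1})\qquad\text{and}\qquad R_{2a}=O(t^an^a).$$

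**Step 2: $G[U]$ has average degree at most $\delta n$.** Count the pairs $(x,y)\in U^a\times U^{2a}$ in which $y$ is independent and every $x_i$ is adjacent to every $y_j$. Splitting according to whether $y$ is rich, there are at most
$$m^an^{2a}+n^aR_{2a}=O(m^an^{2a})$$
such pairs.

Suppose the average degree exceeds $\delta n$. By convexity, a tuple $x\in U^a$ has on average at least $\delta^an$ common neighbours in $U$. So at least a $\delta^a/2$ fraction of these tuples have at least $\delta^an/2$ common neighbours in $U$. For large $C$, Lemma 2 with $r=2a$ applies to each such common neighbourhood, giving $\Omega(n^{3a}\lambda^{-a(2a-1)})$ pairs in total. Hence $n=O(m\lambda^{2a-1})=O(d_0)$, which is false for large $C$.

**Step 3.** Choose $y\in U^\ell$ uniformly at random, and consider three events.

- The tuple $y$ is not independent. By Step 2, this has probability at most $\ell^2(\delta+1/n)$.
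- More than $\varepsilon n/2$ vertices of $U$ are adjacent to some $y_i$. By Step 2 and Markov's inequality, this has probability at most $2\ell\delta/\varepsilon$.
- Some $a$ entries of $y$ form a rich independent tuple. This has probability at most $2^\ell R_a/n^a=O(t/n)$.

The total is at most $0.3+O(1/C)\le1/2$. If none of the events occurs, then $y$ is independent and $|Z(U,y)|\le\varepsilon n/2+2^\ell m\le\varepsilon n$ for large $C$. ∎

## 4. One random colouring

**Lemma 4.** *For all $\ell\ge a$ and $K\ge1$ there is $C$ such that the following holds. If $G$ has average degree at least $Cd_0$, then it has disjoint independent sets $A$ and $B=B_1\sqcup\dots\sqcup B_\ell$ such that*

- *$|A|>K|B|$;*
- *every vertex of $A$ has exactly one neighbour in each $B_i$;*
- *any two vertices of $A$ have fewer than $a$ common neighbours in $B$.*

*Proof.* Replace $G$ by an induced subgraph whose minimum degree $d$ is as large as possible, and let $n$ be its order. Then $d\ge Cd_0/2$. By repeatedly removing a vertex of degree at most $d$, we can orient $G$ so that every out-neighbourhood $N^+(v)$ has size at most $d$. In particular $e(G)\le dn$, so at least $n/2$ vertices have degree at most $D=4d$. Set
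$$\eta=\frac1{4^{\ell+4}\ell K},\qquad\varepsilon=\eta^\ell,\qquad p=\frac\eta D,\qquad q=\frac1{4\varepsilon D}.$$

A *star* is a pair $(x,y)$ in which the *centre* $x$ has degree at most $D$ and the tuple of *leaves* $y\in N(x)^\ell$ is $\varepsilon$-good for $N(x)$. For large $C$, Lemma 3 gives at least $nd^\ell/4$ stars, and $q+\ell p\le1$.

Colour the vertices independently. Each vertex receives colour $0$ with probability $q$, receives each colour $i\in[\ell]$ with probability $p$, and is otherwise uncoloured. A star $(x,y)$ *appears* if $x$ has colour $0$ and each $y_i$ has colour $i$. This has probability $qp^\ell$.

Write $Z=Z(N(x),y)$. We *keep* an appearing star $(x,y)$ unless one of the following happens:

1. some vertex of $N(x)\cup N^+(y_1)\cup\dots\cup N^+(y_\ell)$ other than $y_1,\dots,y_\ell$ has a colour in $[\ell]$;
2. some vertex of $Z\setminus\{x\}$ has colour $0$;
3. some vertex of $N(x)\setminus Z$ is the centre of an appearing star.

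Condition on $(x,y)$ appearing. Event 1 has probability at most $(\ell+1)D\cdot\ell p\le1/4$. Event 2 has probability at most $\varepsilon Dq=1/4$.

For event 3, consider a star centred in $N(x)\setminus Z$. Its centre is adjacent to no $y_i$, so no $y_i$ is one of its leaves. If its centre is some $y_i$, or if $x$ is one of its leaves, then it cannot appear. Otherwise it is disjoint from $(x,y)$ and appears with probability $qp^\ell$. There are at most $D^{\ell+1}$ stars centred in $N(x)$, so event 3 has probability at most $D^{\ell+1}qp^\ell=1/4$.

Thus each star is kept with probability at least $qp^\ell/4$. Let $A$ be the set of centres of kept stars, and let $B_i$ be the set of their leaves of colour $i$. By rule 1, distinct kept stars have distinct centres. Therefore
$$\mathbb E|A|\ge\frac{nd^\ell}4\cdot\frac{qp^\ell}4=\frac n{4^{\ell+3}D}>K\ell pn\ge K\,\mathbb E|B|.$$
Fix a colouring with $|A|>K|B|$.

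By rule 1, the neighbours in $B$ of a vertex of $A$ are exactly the leaves of its star. If $u\to v$ were an edge inside $B$, then rule 1 would force $v$ to be a leaf of a kept star containing $u$. This is impossible because the leaves of a star are independent. So $B$ is independent. Rules 2 and 3 show that $A$ is independent. Finally, rule 2 shows that two vertices of $A$ have fewer than $a$ common neighbours in $B$. ∎

## 5. Removing the 4-cycles

**Lemma 5.** *Let $\ell=k^a$ and $K=(kM)^{2^\ell}$. If $A$ and $B$ satisfy the conclusion of Lemma 4, then there are $X\subseteq A$ and $Y\subseteq B$ satisfying the conclusion of Theorem 1.*

*Proof.* Regard each $x\in A$ as the vector of its neighbours in $B_1\times\dots\times B_\ell$. For $S\subseteq[\ell]$, let $\pi_S$ be the projection onto the coordinates in $S$. For $F\subseteq A$, let $\sigma(F)$ be the number of sets $S$ for which $\pi_S$ is injective on $F$.

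Choose $F\subseteq A$ maximising $|F|\,(kM)^{\sigma(F)}$. Then $|F|\ge|A|/K>|B|$. Call $S$ *separating* if $\pi_S$ is injective on $F$. No singleton is separating, since $|F|>|B|$. Every set of size at least $a$ is separating, since two vectors agree in fewer than $a$ coordinates. Moreover,
$$|\pi_S(F)|\le\frac{|F|}{kM}\quad\text{whenever $S$ is not separating.}\tag{1}$$
Indeed, keeping one vector of $F$ for each value of $\pi_S$ gives a set of size $|\pi_S(F)|$ with larger $\sigma$, so (1) follows from the choice of $F$.

For $T\subseteq[\ell]$, let
$$\Gamma(T)=\{i\in[\ell]\setminus T:\ T\cup\{i\}\text{ is not separating}\}.$$
Choose $T$ inclusion-maximal subject to $|\Gamma(T)|\ge k^{a-|T|}$; the empty set satisfies this inequality. Since $\Gamma(T)\neq\varnothing$, we have $|T|<a$.

Repeatedly pick a remaining element $i\in\Gamma(T)$ and discard $\{i\}\cup\Gamma(T\cup\{i\})$. By the maximality of $T$, each step discards at most $k^{a-|T|-1}$ elements, so we can make $k$ picks. They form a $k$-set $I\subseteq\Gamma(T)$ such that $T\cup\{i,j\}$ is separating for all distinct $i,j\in I$.

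Partition $F$ into non-empty classes $X$ according to the value of $\pi_T$. Let $Y_X$ be the set of vertices in $\bigcup_{i\in I}B_i$ with a neighbour in $X$. By (1),
$$\sum_X|Y_X|=\sum_{i\in I}|\pi_{T\cup\{i\}}(F)|\le\frac{|F|}M=\sum_X\frac{|X|}M.$$
So some class $X$ satisfies $|X|\ge M|Y_X|$. Put $Y=Y_X$. Every vertex of $X$ has exactly $k$ neighbours in $Y$. Two distinct vertices of $X$ with two common neighbours in $Y$ would agree on a separating set $T\cup\{i,j\}$, which is impossible. Hence $G[X\cup Y]$ is $C_4$-free. ∎

Lemmas 4 and 5 together prove Theorem 1.

## 6. Deducing Theorems A, B and C

For $K_{s,s}$-free graphs we take $t=4s$ and $\lambda=2s$, so that $d_0=O_H(s^{3a+b})$.

**Proof of Theorem A.** Take a field $\mathbb F$ whose order is a power of two with $k\le|\mathbb F|<2k$, and a $k$-set $S\subseteq\mathbb F$. Let $H$ be the bipartite graph on two copies of $S\times\mathbb F$ in which $(u,v)$ is joined to $(u',v')$ when $v+v'=uu'$. This graph is $k$-regular. It is $C_4$-free because two distinct lines meet in at most one point. So we may assume that $G$ has no induced copy of $H$.

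Here $3a+b=4k|\mathbb F|<8k^2$. Thus, for large $s$, Theorem 1 applies with $M=1$. The resulting graph $G[X\cup Y]$ is bipartite and $C_4$-free, and its average degree is $2k|X|/(|X|+|Y|)\ge k$. ∎

**Proof of Theorem B.** Liu and Montgomery [16] proved that for every $h$ there is an integer $M$ with the following property: every graph of average degree at least $M$ contains, as a subgraph, a subdivision of $K_h$ whose paths all have the same length.

Let $H$ be the graph obtained from $K_h$ by subdividing each edge once. Then $a=h$, $b=\binom h2$ and $3a+b=h(h+5)/2$. We may assume that $G$ has no induced copy of $H$, and we apply Theorem 1 with $k=2$ and this $M$.

View each vertex of $X$ as an edge joining its two neighbours in $Y$. Since $G[X\cup Y]$ is $C_4$-free, this defines a simple graph on $Y$, and its average degree is at least $2M$. It therefore contains a subdivision of $K_h$ with paths of equal length. The vertices and edges of that subdivision form a subset of $Y\cup X$ which induces a proper balanced subdivision of $K_h$ in $G$. ∎

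**Proof of Theorem C.** Put $\lambda=2/c$ and $t=2\tau/c$. If $v$ dominates $W$, then $|W|\ge\max(\tau,2/c)$, and $v$ has more than $(1-c/2)|W|-1\ge(1-c)|W|$ neighbours in $W$. In a $(c,\tau)$-sparse graph there are fewer than $\tau$ such vertices, so $(*)$ holds. Now argue as for Theorem A, with $d_0\le\tau(2/c)^{8k^2}$. ∎
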